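\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\grad}{\nabla}
\newcommand{\laplace}{\Delta}
\renewcommand{\div}{\grad\cdot}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Hv}{H^1_{v_*}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An elementary computation of the spectrum of a family of
fourth-order diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McCann and Seis diagonalized the linearization, at the self-similar
solution, of a family of fourth-order equations that includes the thin
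film and quantum drift diffusion equations. We give a short,
self-contained proof of their theorem, for all exponents $m\ge1$ and all
dimensions at once. A two-term recursion yields a basis of the
polynomials consisting of eigenfunctions. This basis is complete in the
weighted energy space because every polynomial vector field is a
polynomial gradient plus a field of vanishing weighted divergence.
Self-adjointness and the spectrum can then be read off. No Hardy or
Poincar\'e inequality, compact embedding, or analysis of singular
ordinary differential equations is needed. We also show that the no-flux
condition on the domain is automatic if $m\le2$ and has to be imposed
if $m>2$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

This note concerns the spectral problem that arises in the long-time
analysis of the equations
\begin{equation}\label{eq:pde}
\partial_t u+\div\left(u\grad\left(u^{m-3/2}\laplace u^{m-1/2}\right)\right)
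\;=\;0\quad\mbox{in }\R^N,\qquad m\ge1,
\end{equation}
proposed by {\sc Denzler \& McCann} \cite{DM08} as fourth-order
counterparts of the porous medium equation. The choice $m=3/2$ gives the
thin film equation with linear mobility, and $m=1$ gives the quantum drift
diffusion equation. Convergence to a self-similar solution was proved by
{\sc Carrillo \& Toscani} \cite{CT02} for one-dimensional films and by
{\sc Matthes, McCann \& Savar\'e} \cite{MMS09} for $1\le m\le3/2$. The
finer asymptotics are encoded in the spectrum of the linearized equation;
see {\sc Seis \& Winkler} \cite{SW22} for the thin film case.

\medskip

After a formal computation by {\sc Bernoff \& Witelski} \cite{BW02} for
$m=3/2$ and $N=1$, this spectrum was determined in general by
{\sc McCann \& Seis} \cite{MS}. They express the linearized operator
$\Ha_I$ as a quadratic polynomial in its porous medium analog $\Ha_E$, and
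most of the work lies in diagonalizing the latter. For $m>1$ this was done
by {\sc Seis} \cite{Seis14}, following the fast diffusion study
\cite{DM05}. His argument proves density of smooth functions and a weighted
embedding, develops an elliptic theory for the degenerate operator, shows
that the resolvent is compact, separates variables, and decides which
solutions of a hypergeometric equation lie in the domain. The case $m=1$
has its own appendix in \cite{MS}.

\medskip

Here we reverse the order of the argument. We first write down enough
eigenfunctions to span the polynomials, and then expand every function of
finite energy in them. Once this is done, $\Ha_I$ is a diagonal matrix, and
there are no other solutions to exclude. The only limit at the boundary
occurs in a single integration by parts formula, Lemma~\ref{L:green}.

\medskip

Diagonalizing a diffusion operator through its action on polynomials is a
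classical idea; see {\sc Dunkl \& Xu} \cite{DX} and {\sc Bakry, Orevkov \&
Zani} \cite{BOZ}, and {\sc Yang} \cite[Section 4.1]{Yang} for a recent
instance on the ball. It produces a basis of a weighted $L^2$ space. The
theorem of \cite{MS}, however, is set in the space of \emph{all} functions
of finite weighted Dirichlet energy, which are not known beforehand to be
square integrable or to be limits of polynomials. Our contribution is the
short passage to this space in Proposition~\ref{P:complete}, by a Helmholtz
decomposition of polynomial vector fields. The closest argument that we
know is in {\sc Figueroa} \cite[Section 3]{Fig}, where the components of
the operator $D$ below serve to intertwine derivatives with polynomial
projections of $C^1$ functions on the closed ball. There, the density of
smooth functions in weighted Sobolev spaces is imported from
{\sc Kufner} \cite{Kufner}. In our proof, density and the weighted
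embedding are consequences. We borrow the truncation of functions from
\cite[Appendix]{MS}, and the Fourier argument from the textbook proof that
the Hermite polynomials are complete. The cut-off in Lemma~\ref{L:green} is
a standard capacity argument.

\medskip

The note is arranged as follows. Subsection~\ref{S:lin} recalls the
operators, and Section~\ref{S:rig} contains the theorem and its proof.
An appendix compares the possible descriptions of the domain.

\subsection{Linearization}\label{S:lin}

In self-similar variables, the attractor of \eqref{eq:pde} is the profile
\[
v_*(x)=\left\{\begin{array}{ll}
e^{-(1+|x|^2)/2}&\mbox{if }m=1,\\[0.3em]
\left(\frac{m-1}{2m}(1-|x|^2)\right)_+^{1/(m-1)}&\mbox{if }m>1.
\end{array}\right.
\]
It is positive on $\Omega=\R^N$ if $m=1$ and on the open unit ball
$\Omega=B_1$ if $m>1$. Integrals are taken over $\Omega$ unless otherwise
indicated. We put
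\[
a:=mv_*^{m-1}=a_0-\frac{m-1}2|x|^2,\qquad w:=\frac{v_*}a,
\]
where $a_0=1$ if $m=1$ and $a_0=(m-1)/2$ if $m>1$. Both $v_*$ and $w$ have
finite moments of all orders, since $w$ is either a Gaussian or a multiple
of $(1-|x|^2)^{1/(m-1)-1}$. As $\grad v_*=-xw$, the weighted divergence of a
vector field $Q$ is
\begin{equation}\label{eq:D}
DQ:=-\frac1w\div(v_*Q)=x\cdot Q-a\,\div Q.
\end{equation}
In particular, $DQ$ is a polynomial whenever $Q$ is. The two displacement
Hessians of \cite{MS} are
\begin{equation}\label{eq:H}
\Ha_E\psi:=D\grad\psi=-a\laplace\psi+x\cdot\grad\psi,\qquad
\Ha_I:=\frac{\Ha_E^2+N(m-1)\Ha_E}{1+N(m-1)}.
\end{equation}
The derivation of $\Ha_I$ from \eqref{eq:pde} is formal and is not part of
the theorem. For us, \eqref{eq:H} is a definition.

\section{Rigorous spectral analysis}\label{S:rig}

We write
\[
\la\psi,\xi\ra:=\int v_*\grad\psi\cdot\grad\xi\,dx,\qquad
(\psi,\xi):=\int w\,\psi\,\xi\,dx.
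\]
The space $\Hv$ consists of the locally integrable, weakly differentiable
functions on $\Omega$ with $\la\psi,\psi\ra<\infty$. As a Hilbert space it
is taken modulo constants, which $\Ha_E$ annihilates. In $(\psi,\xi)$ we
always mean functions rather than their classes. We work with real scalars;
complexification changes nothing.

\medskip

A function $\psi$ satisfies the \emph{no-flux condition} if
\begin{equation}\label{eq:flux}
\la\psi,\xi\ra=(\Ha_E\psi,\xi)\quad\mbox{for all functions }\xi\in\Hv.
\end{equation}
Proposition~\ref{P:complete} will show that the right-hand side is finite
when $\Ha_E\psi\in\Hv$. The domains are
\begin{align*}
\D(\Ha_E)&=\left\{\psi\in H^3_\loc(\Omega):\ \psi,\,\Ha_E\psi\in\Hv,\
\psi\mbox{ satisfies \eqref{eq:flux}}\right\},\\
\D(\Ha_I)&=\left\{\psi\in H^5_\loc(\Omega):\
\psi,\,\Ha_E\psi\in\D(\Ha_E)\right\}.
\end{align*}
Condition \eqref{eq:flux} is part of the definition in \cite{Seis14}. In
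\cite{MS}, the operators are introduced as closures from smooth functions,
and \eqref{eq:flux} is stated and used as a property of the domain, though
it is not listed in the displayed definition. Proposition~\ref{P:domain} in
the appendix shows that our $\Ha_I$ is that closure for every $m$. It also
shows that listing \eqref{eq:flux} makes no difference if $m\le2$, and that
the theorem would be false without it if $m>2$.

\subsection{Main results}

Let $k\in\N_0$, and let $\ell\in\N_0$ if $N\ge2$ and $\ell\in\{0,1\}$ if
$N=1$. For $N\ge2$, let $Y_{\ell n}$, $1\le n\le N_\ell$, be a basis of the
spherical harmonics of degree $\ell$, that is, of the eigenfunctions of the
negative spherical Laplacian with eigenvalue $\ell(\ell+N-2)$. Here $N_0=1$
and $N_\ell=\frac{(N+\ell-3)!(N+2\ell-2)}{\ell!(N-2)!}$ for $\ell\ge1$. For
$N=1$, let $N_\ell=1$ and $Y_{\ell1}(\pm1)=(\pm1)^\ell$. We denote by
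$F(\alpha,\beta;\gamma;z)$ the hypergeometric series, whose coefficients
are determined by $b_0=1$ and
$b_{i+1}/b_i=\frac{(i+\alpha)(i+\beta)}{(i+1)(i+\gamma)}$.

\begin{theorem}[McCann \& Seis \cite{MS}]\label{T}
Let $m\ge1$ and $N\ge1$. The operator $\Ha_I:\D(\Ha_I)\to\Hv$ is
self-adjoint and has purely discrete spectrum, consisting of the numbers
\[
\mu_{\ell k}=\frac{\lambda_{\ell k}^2+N(m-1)\lambda_{\ell k}}{1+N(m-1)},
\qquad(\ell,k)\ne(0,0),
\]
where
\[
\lambda_{\ell k}=\ell+2k+2k\left(k+\ell+\tfrac N2-1\right)(m-1).
\]
If $m>1$, the eigenspace of an eigenvalue $\mu$ is spanned by the
polynomials
\begin{equation}\label{eq:eigen}
\psi_{\ell nk}(x)=
F\left(-k,\tfrac1{m-1}+\ell+\tfrac N2-1+k;\ell+\tfrac N2;|x|^2\right)
Y_{\ell n}\left(\tfrac x{|x|}\right)|x|^\ell
\end{equation}
with $\mu_{\ell k}=\mu$ and $1\le n\le N_\ell$. If $m=1$, it is spanned by
the Hermite polynomials $\psi_\alpha=\prod_i(x_i-\partial_i)^{\alpha_i}1$
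with $\alpha\in\N_0^N$ and $|\alpha|^2=\mu$.
\end{theorem}

Apart from basic real and Hilbert space analysis, the proof uses two
textbook facts.
\begin{itemize}
\item[(A)] The functions $|x|^\ell Y_{\ell n}(x/|x|)$ are homogeneous
harmonic polynomials, and their products with $|x|^{2k}$, $k\in\N_0$, form
a basis of the space $\Pol$ of all polynomials \cite[Chapter 5]{ABR}. For
$N=1$ these products are the monomials.
\item[(B)] If $\psi\in H^1_\loc(\Omega)$ is a weak solution of
$\Ha_E\psi=f$ with $f\in H^s_\loc(\Omega)$ and $s\in\N_0$, then
$\psi\in H^{s+2}_\loc(\Omega)$. This is interior regularity for an elliptic
operator with smooth coefficients \cite[Section 6.3.1]{Evans}.
\end{itemize}

\subsection{Polynomial eigenfunctions}

\begin{lemma}\label{L:poly}
There is a basis $\{\psi_{\ell nk}\}$ of $\Pol$ with
$\Ha_E\psi_{\ell nk}=\lambda_{\ell k}\psi_{\ell nk}$. If $m>1$, it is given
by \eqref{eq:eigen}. If $m=1$, the Hermite polynomials form another basis,
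and $\Ha_E\psi_\alpha=|\alpha|\psi_\alpha$.
\end{lemma}

\begin{proof}
Fix $\ell$ and $n$, and put $h_i=|x|^{2i+\ell}Y_{\ell n}(x/|x|)$,
$h_{-1}=0$ and $\gamma=\ell+N/2$. From $x\cdot\grad h_i=(\ell+2i)h_i$ and
$\laplace h_i=4i(i+\gamma-1)h_{i-1}$ we obtain
\[
\Ha_Eh_i=\lambda_{\ell i}h_i-4a_0\,i(i+\gamma-1)h_{i-1}.
\]
Therefore $\psi_{\ell nk}:=\sum_{i=0}^kb_ih_i$ has eigenvalue
$\lambda_{\ell k}$ if $b_0=1$ and, for $0\le i<k$,
\[
\frac{b_{i+1}}{b_i}
=\frac{\lambda_{\ell i}-\lambda_{\ell k}}{4a_0(i+1)(i+\gamma)}
=\frac{(i-k)\bigl(1+(m-1)(i+k+\gamma-1)\bigr)}{2a_0(i+1)(i+\gamma)}.
\]
For $m>1$ we have $2a_0=m-1$, and this recursion gives \eqref{eq:eigen}.
None of the ratios vanishes, so $b_k\ne0$. The passage from the basis in
(A) to the $\psi_{\ell nk}$ is thus triangular and invertible.

If $m=1$, the $\psi_\alpha$ form a basis because they have leading terms
$x^\alpha$. Their eigenvalues follow from
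$\Ha_E(x_i-\partial_i)=(x_i-\partial_i)(\Ha_E+1)$.
\end{proof}

\subsection{Completeness}

We say that a function or vector field has \emph{polynomial growth} if its
modulus is bounded on $\Omega$ by a polynomial. For $m>1$, this just means
that it is bounded.

\begin{lemma}\label{L:green}
Let $\xi\in\Hv$ have polynomial growth, and let
$Q\in H^1_\loc(\Omega;\R^N)$ satisfy $|Q|\in L^2(v_*dx)$ and
$DQ\in L^2(w\,dx)$. If $Q$ has polynomial growth, or if $m\le2$, then
\begin{equation}\label{eq:green}
\int v_*Q\cdot\grad\xi\,dx=(DQ,\xi).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:D}, the formula holds with $\eta_\eps\xi$ in place of $\xi$ for
any $\eta_\eps\in C_c^\infty(\Omega)$. We choose $0\le\eta_\eps\le1$ with
$\eta_\eps\to1$ pointwise as $\eps\downarrow0$. By dominated convergence,
it suffices to make
\[
R_\eps:=\int v_*\,\xi\,Q\cdot\grad\eta_\eps\,dx
\]
tend to zero. If $m=1$, we can take $|\grad\eta_\eps|\le\eps$, and
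$v_*\xi Q$ is integrable. If $m>1$, we take $\eta_\eps=1$ outside the shell
$S_\eps=B_1\setminus B_{1-\eps}$ and $|\grad\eta_\eps|\le C/\eps$. With
$\sigma=1/(m-1)$ we have $\int_{S_\eps}v_*\,dx\le C\eps^{1+\sigma}$, so the
Cauchy--Schwarz inequality gives
\[
R_\eps^2\le C\eps^{\sigma-1}\int_{S_\eps}v_*|Q|^2\,dx.
\]
The right-hand side is $O(\eps^{2\sigma})$ if $Q$ is bounded, and it is
$o(1)$ if $\sigma\ge1$, that is, if $m\le2$.
\end{proof}

In particular, $\la p,q\ra=(\Ha_Ep,q)=(p,\Ha_Eq)$ for $p,q\in\Pol$. Hence
the eigenspaces of $\Ha_E$ in $\Pol$ are mutually orthogonal for both
products. Since $\lambda_{\ell k}\ge\ell+2k$, they are finite-dimensional,
and the kernel consists of the constants. Choosing a
$\la\cdot,\cdot\ra$-orthonormal basis in each of the other eigenspaces, we
obtain a basis $1,e_1,e_2,\dots$ of $\Pol$ with
\begin{equation}\label{eq:basis}
\Ha_Ee_j=\lambda_je_j,\qquad
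\la e_i,e_j\ra=\lambda_j(e_i,e_j)=\delta_{ij},\qquad(e_j,1)=0.
\end{equation}
The $\lambda_j$ enumerate the $\lambda_{\ell k}$ with $(\ell,k)\ne(0,0)$,
each repeated $N_\ell$ times, so that $1\le\lambda_j\to\infty$.

\medskip

The next statement is the main step.

\begin{prop}\label{P:complete}
Every function $\psi\in\Hv$ has an expansion
\[
\psi=c_0+\sum_{j\ge1}c_je_j,\qquad c_0\in\R,\quad c_j=\la\psi,e_j\ra,
\]
which converges both in $\Hv$ and in $L^2(w\,dx)$. Every square-summable
sequence of coefficients occurs.
\end{prop}

\begin{proof}
If $\sum c_j^2<\infty$, then by \eqref{eq:basis} and $\lambda_j\ge1$ the
series $\sum c_je_j$ converges in $L^2(w\,dx)$, and its gradient converges
in $L^2(v_*dx)$. Its sum is therefore a function in $\Hv$ with coefficients
$c_j$. By Bessel's inequality this applies to $c_j=\la\psi,e_j\ra$.
Subtracting the sum from $\psi$, we are left to show that \emph{a function
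$\psi\in\Hv$ with $\la\psi,p\ra=0$ for all $p\in\Pol$ is constant.}

Let $Q$ be any polynomial vector field. Then $DQ$ is a polynomial, and
$(DQ,1)=0$ by \eqref{eq:green}. So $DQ$ is a finite combination of the
$e_j$, and hence $DQ=\Ha_Ep$ for some $p\in\Pol$. In other words,
\[
D(Q-\grad p)=0.
\]
Applying \eqref{eq:green} to the field $Q-\grad p$ and the bounded function
$\psi_M=\max\{-M,\min\{\psi,M\}\}$, we find
$\int v_*(Q-\grad p)\cdot\grad\psi_M\,dx=0$. Because
$\grad\psi_M=\mathbf 1_{\{|\psi|<M\}}\grad\psi$ almost everywhere, dominated
convergence as $M\uparrow\infty$ yields
\[
\int v_*Q\cdot\grad\psi\,dx=\la p,\psi\ra=0.
\]
Thus all moments of $v_*\grad\psi$, extended by zero to $\R^N$, vanish. By
the Cauchy--Schwarz inequality, $e^{r|x|}v_*|\grad\psi|$ is integrable for
every $r$. The Fourier transform of $v_*\grad\psi$ is therefore an entire
function whose Taylor coefficients are all zero. It follows that
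$\grad\psi=0$.
\end{proof}

\subsection{Self-adjointness}

We now check that $\Ha_E$ is the diagonal operator with entries $\lambda_j$
on its maximal domain, and hence self-adjoint.

\begin{prop}\label{P:diag}
A function $\psi=c_0+\sum c_je_j\in\Hv$ belongs to $\D(\Ha_E)$ if and only
if $\sum\lambda_j^2c_j^2<\infty$. In this case,
$\Ha_E\psi=\sum\lambda_jc_je_j$.
\end{prop}

\begin{proof}
If $\psi\in\D(\Ha_E)$, expand $\Ha_E\psi=d_0+\sum d_je_j$ by
Proposition~\ref{P:complete}. Testing \eqref{eq:flux} with $\xi=1$ and
$\xi=e_j$ gives $d_0=0$ and $c_j=d_j/\lambda_j$, by \eqref{eq:basis}.

Conversely, if $\sum\lambda_j^2c_j^2<\infty$, then
$f:=\sum\lambda_jc_je_j$ belongs to $\Hv$. For every
$\xi=b_0+\sum b_je_j\in\Hv$, we infer from \eqref{eq:basis} that
\[
\la\psi,\xi\ra=\sum_{j\ge1}c_jb_j=(f,\xi).
\]
Taking $\xi\in C_c^\infty(\Omega)$ shows that $\Ha_E\psi=f$ weakly, and so
$\psi\in H^3_\loc(\Omega)$ by (B). The displayed identity is then
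\eqref{eq:flux}.
\end{proof}

\subsection{Computation of the spectrum of $\Ha_I$}

\begin{proof}[Proof of Theorem \ref{T}]
By (B), the requirement $\psi\in H^5_\loc(\Omega)$ in $\D(\Ha_I)$ follows
from $\psi,\Ha_E\psi\in\D(\Ha_E)$. Two applications of
Proposition~\ref{P:diag} therefore show that $\psi\in\D(\Ha_I)$ if and only
if $\sum\lambda_j^4c_j^2<\infty$, and that then
\[
\Ha_I\psi=\sum_{j\ge1}\mu_jc_je_j,\qquad
\mu_j:=\frac{\lambda_j^2+N(m-1)\lambda_j}{1+N(m-1)}.
\]
As $\lambda_j^2/(1+N(m-1))\le\mu_j\le\lambda_j^2$, the condition on $\psi$
is the same as $\sum\mu_j^2c_j^2<\infty$. By Proposition~\ref{P:complete},
the map $\psi\mapsto(c_j)_{j\ge1}$ is unitary from $\Hv$ onto $\ell^2$. It
turns $\Ha_I$ into multiplication by the real sequence $\mu_j\to\infty$ on
its maximal domain. Such an operator is self-adjoint, its spectrum is
purely discrete and consists of the $\mu_j$, and the eigenspace of $\mu$ is
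spanned by the basis vectors with $\mu_j=\mu$. These eigenspaces are the
ones computed in Lemma~\ref{L:poly}, because $\mu_j$ is a strictly
increasing function of $\lambda_j$.
\end{proof}

\section*{Appendix: The domain of $\Ha_I$}

Let $C_b^\infty$ be the space of smooth functions on $\overline\Omega$
whose derivatives of all orders, including order zero, are bounded. Let
\[
\D_{\max}:=\left\{\psi\in H^5_\loc(\Omega):\
\psi,\,\Ha_E\psi,\,\Ha_E^2\psi\in\Hv\right\}
\]
be the domain with the no-flux condition left out.

\begin{prop}\label{P:domain}
\begin{enumerate}
\item If $1\le m\le2$, then $\D(\Ha_I)=\D_{\max}$.
\item For every $m\ge1$, the operator $\Ha_I$ is the closure of its
restriction to $C_b^\infty$.
\item If $m>2$, the differential expression $\Ha_I$ is not symmetric on
$\D_{\max}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\psi\in\D_{\max}$, and assume that $m\le2$ or that
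$\psi\in C_b^\infty$. By Proposition~\ref{P:complete}, $\Ha_E\psi$ and
$\Ha_E^2\psi$ lie in $L^2(w\,dx)$. Lemma~\ref{L:green} thus applies to
$Q=\grad\psi$ and to $Q=\grad\Ha_E\psi$. It shows that $\psi$ and
$\Ha_E\psi$ satisfy \eqref{eq:flux} for $\xi\in\Pol$, and hence for all
$\xi\in\Hv$ by Proposition~\ref{P:complete}. This proves the first claim,
as well as the inclusion $C_b^\infty\subset\D(\Ha_I)$.

The diagonal form of $\Ha_I$ shows that $\Pol$ is a core. If $m>1$, then
$\Pol\subset C_b^\infty$. If $m=1$, take $\eta\in C_c^\infty(\R^N)$ equal
to one near the origin. For $p\in\Pol$, the functions $\eta(\eps x)p(x)$
converge to $p$ in the graph norm by dominated convergence. The second
claim follows.

Finally, let $m>2$ and $\psi=v_*^{m-2}$. Then
\[
v_*\grad\psi=-\frac{m-2}m\,x,\qquad\Ha_E\psi=N(m-2)\psi.
\]
Since $1/v_*$ is integrable for $m>2$, we have $\psi\in\D_{\max}$. The
polynomial eigenfunction $\psi_{011}$ has the larger eigenvalue
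$\lambda_{01}=2+N(m-1)$, and its gradient is a nonzero multiple of $x$.
Hence $\la\psi,\psi_{011}\ra\ne0$. So $\Ha_I$ has two eigenfunctions in
$\D_{\max}$ that belong to different real eigenvalues but are not
orthogonal.
\end{proof}

\end{document}
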